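\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\NCF}{\mathcal N_{\text{CF}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\boldsymbol\Pi}

\title[Normality in several digital systems]{On the Borel complexity of normality in several digital systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jackson, Mance, and Vandehey proved that the continued fraction normal numbers that are not base-$b$ normal form a $D_2(\bP^0_3)$-complete set. We extend this to general analytic digital systems, and to countably many at once. Under explicit pairwise conditions, a single continuous map reduces arbitrarily prescribed $\bP^0_3$ sets to the respective sets of normal numbers. In particular, for every system that is not analytically conjugate to an affine one, the normal numbers that are absolutely abnormal form a $\bP^0_4$-complete set.

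For a class containing the continued fraction, the integer bases, and all orientation-preserving analytic expanding circle maps fixing $0$, the result is sharp: such reductions exist into every interval if and only if no two of the systems have the same normal numbers on an interval.
\end{abstract}

\maketitle

\section{Introduction}

Many expansions of real numbers arise by cutting $[0,1]$ into intervals, one for each digit, and stretching each interval back over $[0,1]$. It is convenient to record the inverse maps. A \emph{digital system} $T$ is a countable family of at least two real-analytic diffeomorphisms $T_a$ from $[0,1]$ onto subintervals $C_a$, which have disjoint interiors and cover $(0,1)$. For a word $v=a_1\dots a_n$ we put $T_v=T_{a_1}\circ\dots\circ T_{a_n}$ and call $C_v=T_v[0,1]$ a cylinder. Writing $\lambda$ for Lebesgue measure, we require the following.
\begin{enumerate}
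\item[(D1)] The $T_v$ extend to injective holomorphic maps on a common neighborhood of $[0,1]$, and $\lambda(C_v)\to0$ uniformly as $|v|\to\infty$.
\item[(D2)] For some $\gamma\in(0,1]$, each $C_a$ lies within distance $O(\lambda(C_a)^\gamma)$ of $\{0,1\}$.
\end{enumerate}
Both are automatic if there are finitely many digits and $|T_a'|<1$, as for base $b$. Examples with infinitely many digits are the L\"uroth expansion and the $N$-continued fractions $T_a(x)=N/(a+x)$, $a\ge N$. The case $N=1$ is the continued fraction (CF) expansion.

The shift on digits preserves an ergodic probability measure $\mu_T$ whose density is bounded above and below \cite{Renyi}. A point is \emph{$T$-normal} if it is not an endpoint of a cylinder and each word $w$ occurs in its expansion with frequency $\mu_T(C_w)$. We denote the set of such points by $\N_T$, and in the classical cases by $\N_b$ and $\NCF$.

All of these sets have full measure, and one would like to know how they are related. We have $\N_b=\N_{b'}$ exactly when $b$ and $b'$ are multiplicatively dependent \cite{Maxfield,Schmidt}. Schweiger \cite{Schweiger} conjectured that two systems have the same normal numbers only if they have a common iterate, which Kraaikamp and Nakada \cite{KN} disproved. Equidistribution theorems for fractal measures \cite{DGW,HS,Manai,SW} show that various differences $\N_T\setminus\N_S$ are non-empty.

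Borel complexity gives finer information. Recall that $D_2(\bP^0_3)$ is the class of differences of two $\bP^0_3$ sets. A set is hard for a class if every subset of $\omega^\omega$ in the class is a continuous preimage of it, and complete if it also belongs to the class. Each $\N_T$ is $\bP^0_3$. The results closest to ours are these:
\begin{itemize}
\item The sets $\N_b$ and $\NCF$ are $\bP^0_3$-complete \cite{KL,AJKM}.
\item Becher and Slaman \cite{BS} showed that normality in multiplicatively independent integer bases can be prescribed by an arbitrary $\Pi^0_3$ formula, and that $\bigcup_b\N_b$ is $\boldsymbol\Sigma^0_4$-complete.
\item Jackson, Mance, and Vandehey \cite{JMV} showed that $\NCF\setminus\N_b$ is $D_2(\bP^0_3)$-complete and that $\NCF\setminus\bigcup_b\N_b$ is $D_2(\bP^0_3)$-hard.
\end{itemize}
The last result rests on the arithmetic of continued fractions of rationals. Its authors expected that any two digital systems without common structure should be similarly far apart. We confirm this in considerable generality, and obtain the following as a special case.

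Call $T$ \emph{linearizable} if some increasing analytic diffeomorphism $\psi_T$ of $[0,1]$ makes every $\psi_TT_a\psi_T^{-1}$ affine. If the absolute values of the slopes are all integer powers of one number $\beta>1$, we say that $T$ has \emph{ratio} $\beta$.

\begin{cor}\label{cor:main}
Let $T$ be any digital system that is not linearizable. Then $\N_T\setminus\bigcup_{b\ge2}\N_b$ is $\bP^0_4$-complete. For every linearizable $S$, both $\N_T\setminus\N_S$ and $\N_S\setminus\N_T$ are $D_2(\bP^0_3)$-complete.
\end{cor}

We call a countable family $(T_i)$ \emph{independent} if, for every non-degenerate interval $J\subset[0,1]$ and all $\bP^0_3$ sets $A_i\subset\omega^\omega$, there is a continuous $\phi:\omega^\omega\to J$ with
\[
\phi^{-1}(\N_{T_i})=A_i\quad\text{for every }i.
\]
Our criteria for independence use three notions.

Systems $S$ and $T$ are \emph{commensurable} if there is a map $h:[0,1]\to[0,1]$ such that, summing over $S$-words $u$,
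\[
\sum\{\lambda(C_u):\lambda(C_u)\ge2^{-t},\ S_u=T_v\circ h\text{ for some }v\}\ne o(t).
\]
In other words, the two expansions return to the same relative position with positive frequency. This happens, for example, if they have a common iterate.

The \emph{multiplier} of a non-empty word $v$ is the value of $|T_v'|$ at the fixed point of $T_v$. We call $S$ \emph{subordinate} to $T$ if every $S$-word occurs inside some $S$-word whose multiplier is also a multiplier of $T$.

Finally, let $\cL g=g''/g'$ and $\cL_v=\cL T_v$. For a left-infinite word $W$, let $\cL_W$ be the limit of $\cL_v$ over the suffixes $v$ of $W$. We call $T$ \emph{separated} if there are $r$ and $C$ such that
\begin{equation}\label{eq:sep}
\max_{0\le j\le r}\big|(\cL_W-\cL_{W^*})^{(j)}(y)\big|\ge2^{-C(m+1)}\qquad(0\le y\le1)
\end{equation}
whenever $W$ and $W^*$ have different last digits and the last two digits $a$ of each satisfy $\lambda(C_a)\ge2^{-m}$. With finitely many digits, this just says that the functions $\cL_W$ are distinct, a condition studied by B\'ar\'any, Kolossv\'ary, and Troscheit \cite{BKT}. All $N$-continued fractions are separated.

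\begin{thm}\label{thm:main}
A countable family of digital systems is independent if every pair $S,T$ of its members satisfies one of the following conditions, and only finitely many pairs require the last one.
\begin{enumerate}
\item[(a)] Exactly one of $S,T$ is linearizable.
\item[(b)] Both are linearizable, with ratios $\beta_S,\beta_T$, and either $\log\beta_S/\log\beta_T\notin\mathbb Q$ or $\psi_S\ne\psi_T$.
\item[(c)] Both are separated, and they are not commensurable.
\item[(d)] Neither is linearizable, and neither is subordinate to the other.
\end{enumerate}
\end{thm}

For example, by Lemma \ref{lem:examples}, the integer bases that are not perfect powers and the $N$-continued fractions with $N$ squarefree together form an independent family. In a large class of systems, the obvious obstruction is the only one.

\begin{thm}\label{thm:sharp}
Consider a countable family, each of whose members is the CF system, a separated system with finitely many digits, or an analytic conjugate of an integer base. The family is independent if and only if no two members have the same normal numbers on some non-degenerate interval.

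This class contains the system $T_a(x)=f^{-1}(a+x)$, $0\le a<b$, for every real-analytic $f$ with $f(0)=0$, $f(x+1)=f(x)+b$, and $f'>1$.
\end{thm}

Some restriction is needed here. If $T_a(x)=2^{-a}(1+x)$ for $a\ge1$, the $T$-digits are the gaps between binary $1$'s. Then $\N_2\subsetneq\N_T$ on every interval, since rare long gaps do not affect $T$-normality.

If one asks only for the one-sided conclusion of \cite{JMV}, nothing need be assumed about how the systems replacing the bases relate to one another.

\begin{thm}\label{thm:onesided}
Let $T$ be separated, and let $(S_i)$ be a non-empty countable family of digital systems, none commensurable with $T$. Then $\N_T\setminus\bigcup_i\N_{S_i}$ is $D_2(\bP^0_3)$-hard. In particular, $\NCF\setminus\N_S$ is $D_2(\bP^0_3)$-complete for every digital system $S$ with finitely many digits.
\end{thm}

We do not obtain a classification of all pairs. We leave open pairs of linearizable systems outside (b), such as the L\"uroth and binary expansions. We also leave open non-linearizable pairs in which one system is subordinate to the other and they are not both separated.

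\subsection{Words, blocks, and levels}

Logarithms are to base $2$. The \emph{level} of a map $g:[0,1]\to[0,1]$ is $\ell(g)=-\log\lambda(g[0,1])$, and the level of a word is $\ell(v)=\ell(T_v)$. Levels give a common clock for all systems. A \emph{prefix} of a point is a prefix of its expansion, possibly empty.

A \emph{block set} for $S$ is a finite set $\cB$ of at least two $S$-words of a common length $k$ that omits some word $q$ of that length. Its elements are \emph{blocks}. For any digit $a$, no concatenation of blocks contains $(qa)^k$, since this word has a copy of $q$ starting in every residue class modulo $k$.

\section{An outline of the proof of Theorem \ref{thm:main}}

As in \cite{KL,JMV}, we control normality in a system $S$ by inserting abnormal stretches whose relative lengths are dictated by $z\in\omega^\omega$. Our stretches are random concatenations of blocks. The difficulty is to show that another system $T$ does not notice them.

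While the blocks are being read, the position of the current $S$-cylinder inside the current $T$-cylinder is described by a map $G$. Averaging along the stretch gives a stationary process. In it, a point $X$ made of random blocks is independent of $G$, and $Y=G(X)$ carries the coming $T$-digits. If $T$ notices the stretch, we may arrange that $Y$ has singular law.

In that case the graphs of two different values of $G$ cannot cross at a typical point $(X,Y)$. Otherwise, going out along one graph and back along the other would make the small-scale picture of the law of $Y$ translation invariant. So $G$ is determined by the future digits. On the other hand, the nonlinearity of $G$ remembers past digits. Each of (a)--(d) leads to a contradiction by a variation on this argument.

Several ideas are borrowed. Stationary processes were used to prove normality in \cite{DGW,SW}, and small-scale pictures, or sceneries, in \cite{HS}. The crossing argument is a form of the exponential drift of Benoist and Quint \cite{BQ}; see also \cite{EM}. Lemma \ref{lem:repel} plays the role of their recurrence off the diagonal. Inequality \eqref{eq:uni} is the non-integrability condition familiar from \cite{Dolgopyat}.

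\section{Preliminaries}

\subsection{Notation}

The letters $C,c$ denote positive constants, which may change from line to line and depend on the systems and block sets in question. We write $H$ for Shannon entropy, $I$ for mutual information, and $\cD_ty$ for the half-open dyadic interval of length $2^{-t}$ containing $y$.

We use the elementary \emph{sublevel estimate}: if $|F^{(q)}|\ge\rho$ on an interval and $q\ge1$, then $\{|F|\le\epsilon\}$ consists of $O_q(1)$ intervals of length $O_q((\epsilon/\rho)^{1/q})$.

\subsection{Facts about cylinders}

Let $\cG$ be the space of injective holomorphic maps on a small fixed neighborhood of $[0,1]$ that send $[0,1]$ into itself, with locally uniform convergence. By Koebe's distortion theorem, $|g'|\asymp2^{-\ell(g)}$ on $[0,1]$ and every derivative of $\cL g$ is bounded there, uniformly in $g\in\cG$. The sets $\{\ell(g)\le R\}$ are compact.

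It follows that $\ell(vw)=\ell(v)+\ell(w)+O(1)$ and $\ell(v)\ge c|v|$. Hence
\begin{equation}\label{eq:overlap}
\text{an interval of length $2^{-t}$ meets $O(1)$ cylinders of level in $[t,t+1]$.}
\end{equation}
So there are $O(2^t)$ words of level at most $t$, and a random word of finite expected level has finite entropy. Let $\partial_t$ be the finite set of endpoints of cylinders of level at most $t$.

By (D2), $\sum_a\lambda(C_a)^{1-\gamma/2}<\infty$. By the ergodic theorem there is $\chi_T\in(0,\infty)$ such that the length-$n$ prefix of almost every point has level $(\chi_T+o(1))n$. For a word $w$, possibly empty, put
\[
Z_w(x,t)=\#\{\text{prefixes $v$ of $x$}:\ell(v)\le t,\ v\text{ ends in }w\}-\mu_T(C_w)\,t/\chi_T.
\]
For almost every $x$ we have $Z_w(x,t)=o(t)$ for all $w$, and this property implies $T$-normality. With $K_T$ depending only on $T$, and for any prefix $v$ of $x$,
\begin{gather}
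|Z_w(x,t)-Z_w(x,t')|\le K_T(|t-t'|+1),\label{eq:lip}\\
Z_w(x,t+m)-Z_w(x,t)=Z_w(T_v^{-1}x,m)+O_w(1+|t-\ell(v)|).\label{eq:shift}
\end{gather}
For integers $m\ge1$, telescoping and \eqref{eq:lip} give
\begin{equation}\label{eq:average}
Z_w(x,t)-Z_w(x,t')=\frac1m\sum_{t'\le j<t}\big(Z_w(x,j+m)-Z_w(x,j)\big)+O(m).
\end{equation}

\subsection{Facts about nonlinearity}

The chain rule $\cL(f\circ g)=(\cL f\circ g)g'+\cL g$ gives
\begin{equation}\label{eq:chain}
\cL_{Wv}=(\cL_W\circ T_v)T_v'+\cL_v=\cL_v+O(2^{-\ell(v)})
\end{equation}
on a complex neighborhood of $[0,1]$. So $\cL_W$ exists and is analytic for left-infinite $W$, and \eqref{eq:chain} holds for these words too. Let $\Psi_W$ be the increasing diffeomorphism of $[0,1]$ with $\cL\Psi_W=\cL_W$. Then $\Psi_W\circ T_v$ is an affine function of $\Psi_{Wv}$. It follows that $T$ is linearizable exactly when all the $\cL_W$ agree, and then $\Psi_W=\psi_T$.

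By \eqref{eq:chain} and analyticity, $\cL_{Wv}=\cL_{W^*v}$ implies $\cL_W=\cL_{W^*}$. Thus $W\mapsto\cL_W$ is injective when $T$ is separated. For finitely many digits, the converse follows by compactness.

For $N$-continued fractions, $\cL_W(y)=-2/(y+\xi_W)$, where $\xi_{Wa}=a+N/\xi_W$. If $W$ ends in $a'a$, then $a+N/(a'+1)\le\xi_W\le a+1$. So if $W^*$ has a smaller last digit, then $\xi_W-\xi_{W^*}\ge N/(a'+1)$. This gives \eqref{eq:sep} with $r=0$.

\begin{lem}\label{lem:uni}
Suppose $T$ is not linearizable. There are words $p_0,p_1$ of equal length such that, for all finite or left-infinite $W,W^*$,
\begin{equation}\label{eq:uni}
|\cL_{Wp_0}-\cL_{W^*p_1}|\ge c\quad\text{on }[0,1].
\end{equation}
Moreover, there is $\epsilon_T>0$ such that, uniformly over functions $f$, the set $\mathcal V(f)=\{v:\cL_{Wv}=f\text{ for some left-infinite }W\}$ satisfies
\[
\sum_{v\in\mathcal V(f)}\lambda(C_v)^{1-\epsilon_T}\le C.
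\]
\end{lem}

\begin{proof}
Some difference $\cL_W-\cL_{W^*}$ has no zero on some cylinder $C_w$. Then $\cL_{Ww}-\cL_{W^*w}$ has no zero on $[0,1]$. By \eqref{eq:chain}, long suffixes of $Ww$ and $W^*w$ serve as $p_0$ and $p_1$.

The set $\mathcal V(f)$ is closed under suffixes and never contains both $p_0v$ and $p_1v$. Since $\mu_T$ is invariant and $\mu_T(C_{p_iv})\ge c\mu_T(C_v)$, its cylinders of rank $j$ have total measure $O(2^{-cj})$. Also $\sum_{|v|=j}\lambda(C_v)^{1-\gamma/2}\le C^j$. H\"older's inequality gives the result for small $\epsilon_T$.
\end{proof}

\subsection{Diffuse points}

Let $0<r,\epsilon\le1\le M$. A set is \emph{$(r,\epsilon,M)$-thin} if its intersection with any interval of length $r$ is covered by $M$ intervals of length $\epsilon r$. A family of random points is \emph{diffuse} if $\PP(x\in E)\le CM\epsilon^c$ for all such sets $E$, with $C,c$ uniform over the family. A uniformly distributed point is diffuse, and uniformly bi-Lipschitz maps preserve diffuseness.

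\begin{lem}\label{lem:diffuse}
The point whose $S$-expansion consists of independent uniformly chosen blocks is diffuse. If $u$ is a prefix of a diffuse point $x$, and $y$ is diffuse and independent of $u$, then $S_u(y)$ is diffuse.
\end{lem}

\begin{proof}
Let $E$ be $(r,\epsilon,M)$-thin. For the first claim, read blocks until the cylinder first has length at most $r$. Its length is then $\asymp r$, so $E$ pulls back into $O(M)$ intervals of length $\epsilon$. Each of them meets at most three cylinders made of $j=\lfloor c\log(1/\epsilon)\rfloor$ blocks, and each such cylinder has probability at most $2^{-j}$.

For the second claim, suppose first that $\lambda(C_u)\le\sqrt\epsilon\,r$. Then $S_u(y)\in E$ puts $x$ in the $\sqrt\epsilon\,r$-neighborhood of $E$, which is $(r,\sqrt\epsilon,CM)$-thin. Otherwise $S_u^{-1}E$ is $(r',\sqrt\epsilon,CM)$-thin, with $r'=\min(1,r/\lambda(C_u))$.
\end{proof}

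\begin{lem}\label{lem:gaps}
Let $x$ be diffuse and $t,m\ge0$. Outside an event of probability $O(2^{-cm})$, the point $x$ has a prefix of level in $[t-m,t]$ and is at distance more than $2^{-t-m}$ from $\partial_t$.
\end{lem}

\begin{proof}
Suppose there is no such prefix. Let $v$ be the last prefix of level below $t-m$, and let $j=\lfloor\ell(v)\rfloor$. The next digit has level at least $t-j-O(1)$. By (D2), $x$ is within $O(2^{-j}2^{-\gamma(t-j)})$ of an endpoint of $C_v$. By \eqref{eq:overlap} this has probability $O(2^{-c(t-j)})$, and we sum over $j\le t-m$.

In the same way, $x$ is within $2^{-t-m}$ of an endpoint of a cylinder of level in $[j,j+1]$ with probability $O(2^{-c(t+m-j)})$. We sum this over $j\le t$.
\end{proof}

\section{States and commensurability}

Fix systems $S$ and $T$. The \emph{state} of an $S$-word $u$ is $g_u=T_v^{-1}S_u$, where $v$ is the longest $T$-word with $C_u\subset C_v$. By Koebe's theorem all states lie in $\cG$, provided the neighborhood defining $\cG$ is small. The state $g_{us}$ depends only on $g_u$ and $s$, and we write it as $g_u\cdot s$. Call a state $h$ \emph{frequent} if
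\[
\sum\{\lambda(C_u):\ell(u)\le t,\ g_u=h\}\ne o(t).
\]
Commensurability says precisely that some state is frequent.

Let $u$ be an $S$-prefix of $x$ with $\ell(u)\in[j,j+1]$. If $x$ has a $T$-prefix $v$ of level in $[j-2m,j-m]$ and is farther than $2^{-j}$ from the endpoints of $C_v$, then $\ell(g_u)\le2m+O(1)$. So for diffuse $x$ and $t\ge1$, Lemma \ref{lem:gaps} gives
\begin{equation}\label{eq:tight}
\EE\,\#\{\text{$S$-prefixes $u$ of $x$}:\ell(u)\le t,\ \ell(g_u)>R\}\le Ct2^{-cR}.
\end{equation}

The next lemma says that a separated system rarely brings two states close together.

\begin{lem}\label{lem:repel}
Let $T$ be separated, fix $R$, and let $z$ range over a diffuse family. For $g,g^*\in\cG$ of level at most $R$, let $\cC(t,\epsilon)$ be the event that $g(z)$ and $g^*(z)$ have $T$-prefixes $v,v^*$, of levels within $R$ of the integer $t$, with
\[
|T_v^{-1}g(z)-T_{v^*}^{-1}g^*(z)|\le\epsilon.
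\]
For each $\delta>0$ there is a symmetric relation of bounded degree on $\cG$ such that, for unrelated $g,g^*$,
\[
\PP(\cC(t,\epsilon))\le C\epsilon^c+\delta\qquad(0\le\epsilon\le1,\ t\ge t_0(g,g^*,\delta)).
\]
The constants $C,c$ do not depend on $\delta,g,g^*$.
\end{lem}

\begin{proof}
We first show that the probability of $\cC(t,\epsilon)$ occurring with $v,v^*$ ending in different digits is $O(\epsilon^c+2^{-ct})$. For this we may assume that $\epsilon\ge2^{-t}$ and that $\epsilon$ is small. Put $m=c_1\log(1/\epsilon)$, with $c_1$ a small constant.

If one of the last two digits of $v$ has level above $m$, then the levels of the prefixes of $g(z)$ have a gap of length $m-O(1)$ ending within $m+O(1)$ of $t$. By Lemma \ref{lem:gaps} this has probability $O(m2^{-cm})$. The same applies to $v^*$, so we may discard both cases.

For each remaining pair $v,v^*$, consider $K=T_{v^*}^{-1}g^*g^{-1}T_v$ on the interval where it is defined. Each of its derivatives is bounded, and the chain rule gives
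\[
(\cL_{v^*}\circ K)K'+\cL K=\cL_v+O(2^{-t})
\]
in the $C^r$ norm. Put $F(y)=K(y)-y$. The first $r$ derivatives of $\cL_v-\cL_{v^*}$ at $y$, together with its value, are therefore $O(\max_{j\le r+2}|F^{(j)}(y)|+2^{-t})$. By \eqref{eq:sep} and \eqref{eq:chain}, if $c_1$ is small then
\[
\max_{0\le j\le r+2}|F^{(j)}(y)|\ge\rho:=c2^{-Cm}\quad\text{for all }y.
\]
Cut the interval into $O(1/\rho)$ pieces, on each of which one $|F^{(j)}|$ stays above $\rho/2$. The sublevel estimate covers $\{|F|\le\epsilon\}$ by $O(1/\rho)$ intervals of length $O((\epsilon/\rho)^{1/(r+2)})$. Only $O(1)$ pairs $v,v^*$ are relevant to a $z$-interval of length $2^{-t}$. So the probability is $O(\rho^{-1}(\epsilon/\rho)^c)$, which is at most a constant times a positive power of $\epsilon$ when $c_1$ is small.

In general, write $v=pw$ and $v^*=p^*w$ with $w$ as long as possible, and let $j=t-\lfloor\ell(w)\rfloor$. Then $p,p^*$ witness $\cC(j,C\epsilon2^{j-t})$, with $R$ enlarged by a constant. For large $j$ they are non-empty and end in different digits. So the values $j\in[j_0,t]$ contribute $O(\epsilon^c+2^{-cj_0})$. Choose $j_0$ to make the second term at most $\delta/2$.

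If $j<j_0$, then $p,p^*$ belong to a fixed finite set, and
\begin{equation}\label{eq:merge}
|T_p^{-1}g(z)-T_{p^*}^{-1}g^*(z)|\le C2^{j_0-t}.
\end{equation}
Call $g,g^*$ related if, for some such $p,p^*$, the left side vanishes on a non-degenerate interval. By analyticity $g,p,p^*$ then determine $g^*$, so the degree is bounded. For unrelated $g,g^*$ the left side has finitely many zeros, and the probability of \eqref{eq:merge} tends to $0$ uniformly over the family.
\end{proof}

\begin{lem}\label{lem:recur}
Let $h=g_{u_0}$ be a frequent state. Then some $T$-word whose cylinder lies in $C_{u_0}$ has a frequent state when $S$ and $T$ are interchanged. In particular, commensurability is symmetric.

Moreover, there are $M$ and $c_2>0$ such that any $M$ words $u_1,\dots,u_M$ admit indices $i\ne j$ with
\[
\limsup_{t\to\infty}\frac1t\sum\{\lambda(C_s):\ell(s)\le t,\ h\cdot u_is=h\cdot u_js=h\}\ge c_2.
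\]
\end{lem}

\begin{proof}
Choose $w$ with $C_w\subset h[0,1]$. If $S_u=T_vh$, then $T_{vw}=S_u\circ(h^{-1}T_w)$. The map $u\mapsto vw$ is injective and changes levels by $O(1)$, and $C_{vw}\subset C_u$. This proves the first part.

For a state $g$, let $F_g(t)=\sum\{\lambda(C_s):\ell(s)\le t,\ g\cdot s=h\}$. This is the expected number of visits to $h$ when we start at $g$ and read the digits of a uniform point up to level $t$. Decomposing at the first visit gives $F_{\mathrm{id}}(t)\le CF_h(t)+C$. So $F_h(t)\ge ct$ along some sequence $t\to\infty$.

If a set of points of positive measure never returned from $h$ to $h$, then bounded distortion would make $k$ returns have probability at most $(1-c)^k$, and $F_h$ would be bounded. Thus almost every point returns, and hence returns infinitely often. So $h$ is almost surely reached from any $g=h\cdot u$. Keeping finitely many first-visit words of total measure at least $1/2$, we get $F_g(t)\ge cF_h(t)-O_g(1)$, with $c$ independent of $g$.

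Let $n(s)$ count the indices $i$ with $h\cdot u_is=h$. Far along our sequence, $\sum_{\ell(s)\le t}\lambda(C_s)n(s)\ge cMt$, while $\sum_{\ell(s)\le t}\lambda(C_s)\le Ct$. By Cauchy--Schwarz, $\sum_{\ell(s)\le t}\lambda(C_s)n(s)^2\ge cM^2t$. The pairs $i=j$ contribute only $O(Mt)$, so the claim follows for large $M$.
\end{proof}

\begin{lem}\label{lem:examples}
The systems $S,T$ are not commensurable in the following cases:
\begin{enumerate}
\item $S$ is separated and $T$ is linearizable;
\item $S$ has finitely many digits and $T$ is the CF system;
\item $S,T$ are the $N$- and $N'$-continued fractions, and some prime $p$ divides $N$ but not $N'$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), conjugate both systems by $\psi_T$. Then in every case the $T_a$ generate a group $\Gamma$ of M\"obius maps. Suppose the systems are commensurable. An equality $h\cdot u_is=h\cdot u_js$ implies $S_{u_0u_i}\in\Gamma S_{u_0u_j}$, by analytic continuation. By Lemma \ref{lem:recur}, the maps $S_{u_0u}$ lie in finitely many $\Gamma$-orbits.

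In case (1), $\Gamma$ is affine. So there are finitely many functions $\cL_{u_0u}$, and hence finitely many limits $\cL_W$. This contradicts separation.

In case (2), fix a rational $a/q\in C_{u_0}$ and a non-real $\xi$ close to $1/2$. There are arbitrarily long $u$ with $a/q\in C_{u_0u}$. For these, $\zeta=S_{u_0u}(\xi)$ satisfies $|\operatorname{Im}\zeta|\asymp|\zeta-a/q|\asymp\lambda(C_{u_0u})$. An element of $GL_2(\mathbb Z)$ sending $a/q$ to $\infty$ gives these points unbounded imaginary parts. But $|\operatorname{Im}|$ is bounded on each $GL_2(\mathbb Z)$-orbit of non-real points.

In case (3), represent rational M\"obius maps by primitive integer matrices. The exponent of $p$ in the determinant is constant on $\Gamma$-orbits, and changes by $O(1)$ on composing with $S_{u_0}$. If $p\nmid a$, the $n$th power of $\left(\begin{smallmatrix}0&N\\1&a\end{smallmatrix}\right)$ is non-zero modulo $p$. So the exponent for $S_a^n$ is at least $n$, a contradiction.
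\end{proof}

\section{Stationary pairs of expansions}

Fix $S$, $T$, and a block set $\cB$ for $S$. A \emph{link} is a stationary sequence $(b_n,v_n,G_n)_{n\in\mathbb Z}$ of blocks, possibly empty $T$-words, and elements of $\cG$, such that:
\begin{enumerate}
\item[(L1)] $G_{n-1}S_{b_n}=T_{v_n}G_n$ on $[0,1]$;
\item[(L2)] $b_1,b_2,\dots$ are uniform on $\cB$, and independent of each other and of $(b_n,v_n,G_n)_{n\le0}$;
\item[(L3)] $\EE\,\ell(G_0)<\infty$.
\end{enumerate}
Let $X_n$ have $S$-expansion $b_{n+1}b_{n+2}\dots$, and let $Y_n=G_n(X_n)$. We drop the subscript when $n=0$. The link is \emph{singular} if the law of $Y$ is singular with respect to $\lambda$. By (L1),
\begin{equation}\label{eq:levels}
\ell(v_1\cdots v_n)=\ell(b_1\cdots b_n)+\ell(G_0)-\ell(G_n)+O(1).
\end{equation}
Also $\ell(G_n)=o(|n|)$ almost surely. So $H(v_1)<\infty$, the expansion of $Y$ is $v_1v_2\dots$, and $W=\cdots v_{-1}v_0$ and $B=\cdots b_{-1}b_0$ are left-infinite. For a large integer $C$, the word $v_1\cdots v_{CN}$ has level at least $N$ with probability tending to $1$. Hence
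\begin{equation}\label{eq:resolve}
H(\cD_NY\mid v_1\cdots v_{CN})=o(N).
\end{equation}
In any stationary process of finite entropy, $n$ consecutive terms share information $o(n)$ with all later terms. Therefore
\begin{equation}\label{eq:pastfuture}
I\big((b_j,v_j)_{-n<j\le0}\,;X,Y\big)=o(n).
\end{equation}

Apply $\cL$ to $G_{-n}S_{b_{-n+1}\cdots b_0}=T_{v_{-n+1}\cdots v_0}G$ and let $n\to\infty$. This gives $\cL(\Psi_W\circ G)=\cL_B$, where $\Psi_W$ refers to $T$ and $\cL_B,\Psi_B$ refer to $S$. So there are random numbers $\theta,\zeta$ with
\begin{equation}\label{eq:normalform}
\Psi_W\circ G=\theta\Psi_B+\zeta,\qquad|\theta|\asymp2^{-\ell(G)}.
\end{equation}
Put $\pi=((b_j,v_j)_{j\le0},\theta)$. The point $X$ is independent of $(\pi,G)$.

\subsection{Sceneries}

\begin{lem}\label{lem:info}
In any link, $I(\cD_NY;\pi\mid X)=o(N)$.
\end{lem}

\begin{proof}
Let $\mathcal P_n$ be generated by all the $b_j$ and by the $v_j$ with $j\le n$. Let $\theta_n$ be $\theta$ at time $n$. Since $\Psi_W\circ T_v$ is an affine function of $\Psi_{Wv}$, and likewise for $S$, the ratio $\theta_n/\theta$ is $\mathcal P_n$-measurable.

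Let $U$ be uniform on $[0,1]$ and independent of the link. By stationarity, $I(v_{n+1};\theta2^{\epsilon U}\mid\mathcal P_n)$ does not depend on $n$. By the chain rule, its sum over $n\ge0$ is at most $I(\theta;\theta2^{\epsilon U})$. This is finite because $\log|\theta|$ is integrable. So every term vanishes. Letting $\epsilon\to0$, we see that $(v_1,\dots,v_n)$ and $\theta$ are independent given $\mathcal P_0$. Therefore
\[
H(v_1,\dots,v_n\mid X,\pi)=nH(v_1\mid\mathcal P_0).
\]
By the chain rule and martingale convergence, $H(v_1,\dots,v_n\mid X)$ equals this up to $o(n)$. Now use \eqref{eq:resolve}.
\end{proof}

For a probability measure $\eta$ and a point $y$ in its support, the \emph{scenery} $\sigma(\eta,y,t)$ is the image of $\eta$ under $z\mapsto2^t(z-y)$, normalized so that $\max(0,1-|z|)$ has integral $1$. We give sceneries the vague topology. Summing over the possible intervals $\cD_{t+1}y$ shows that, for Borel sets $E$ and $R\ge1$,
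\begin{equation}\label{eq:doubling}
\int\frac{\eta(E\cap[y-R2^{-t},y+R2^{-t}])}{\eta(\cD_{t+1}y)}\,d\eta(y)\le CR\,\eta(E).
\end{equation}

Let $\eta_x$ be the law of $G(x)$, and let $\eta_{\pi,x}$ be its conditional law given $\pi$. We consider sequences of random quadruples $(\pi,G,X,t)$ indexed by integers $N\to\infty$. In the \emph{standard} sequence, $(\pi,G,X)$ comes from the link and $t$ is independent and uniform on $\{1,\dots,N\}$. A sequence is \emph{typical} if its laws are at most a constant times the standard ones. Conditioning on events of probability bounded below preserves typicality. All limits below are joint limits in law along subsequences.

\begin{lem}\label{lem:scenery}
For a typical sequence, $\sigma(\eta_X,G(X),t)$ and $\sigma(\eta_{\pi,X},G(X),t)$ are tight, and they coincide in every limit. If the link is singular, the limiting measure is almost surely singular on $(-1,1)$.
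\end{lem}

\begin{proof}
It suffices to treat the standard sequence. Tightness is \eqref{eq:doubling} with $E=\mathbb R$.

Fix $K$. By Lemma \ref{lem:info} and the chain rule, the average over $K\le t\le N$ of $I(\cD_{t+K}Y;\pi\mid X,\cD_{t-K}Y)$ tends to $0$. Restrict $\eta_X$ and $\eta_{\pi,X}$ to $\cD_{t-K}Y$ and normalize them. By Pinsker's inequality, they give asymptotically equal masses to each of its $4^K$ dyadic subintervals of length $2^{-t-K}$. The mass of $\cD_{t+K}Y$ is below $\epsilon4^{-K}$ with probability at most $\epsilon$, so the errors remain negligible when we normalize as sceneries.

Given $G$, the point $Y$ is diffuse. So for fixed $R$ and large $K$, the interval $\cD_{t-K}Y$ contains $[Y-R2^{-t},Y+R2^{-t}]$ with probability close to $1$. On this event the two sceneries are asymptotically proportional on a grid of mesh $2^{-K}$ in $[-R,R]$. Letting $K\to\infty$ and then $R\to\infty$ shows that their limits coincide.

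Now suppose the link is singular. For a finite union $E$ of closed intervals, put $E_t=\bigcup_{|\ell(v)-t|\le R}T_v(E)$. Let $n(t)$ be the first $n$ with $\ell(b_1\cdots b_n)\ge t$. By \eqref{eq:levels}, $Y\in E_t$ if $Y_{n(t)}\in E$ and both $\ell(G_0)$ and $\ell(G_{n(t)})$ are at most $R-C$. The map $n(\cdot)$ is boundedly many-to-one and $n(t)=O(t)$. So, by stationarity,
\[
\PP(Y\notin E_t)\le C\,\PP(Y\notin E)+C\,\PP(\ell(G)>R-C).
\]
Given $\epsilon$, choose $R$ and then $E$ so that this is at most $\epsilon^2$, and so that $\lambda(E)$ is very small in terms of $R$ and $\epsilon$. By \eqref{eq:overlap} and \eqref{eq:doubling}, there is $M$, independent of $N$, such that the following holds with probability $1-O(\epsilon)$. All but $\epsilon$ of the scenery's mass in $(-1,1)$ lies in $M$ closed intervals of total length at most $\epsilon$. This is a closed condition, so it passes to the limit. Let $\epsilon\to0$.
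\end{proof}

By \eqref{eq:normalform}, $\eta_{\pi,x'}$ is the image of $\eta_{\pi,x}$ under
\[
y\mapsto\Psi_W^{-1}\big(\Psi_W(y)+\theta\Psi_B(x')-\theta\Psi_B(x)\big).
\]
This map is uniformly bi-Lipschitz, has bounded second derivative, and sends $G(x)$ to $G(x')$. Its derivative at $G(x)$ is
\begin{equation}\label{eq:kappa}
\kappa(x,x')=\frac{\Psi_W'(G(x))}{\Psi_W'(G(x'))}=\frac{\Psi_B'(x)\,G'(x')}{\Psi_B'(x')\,G'(x)}.
\end{equation}
Lemma \ref{lem:scenery} therefore gives the following \emph{transport principle}. If $(\pi,G,X,t)$ and $(\pi,G,X',t)$ are both typical, then in the limit $\sigma(\eta_{X'},G(X'),t)$ is proportional to the dilation of $\sigma(\eta_X,G(X),t)$ by $\kappa(X,X')$.

Call a bounded sequence of real random variables $\Delta$ \emph{spread} if $\PP(\Delta\in J\mid G,X,t)\le C\lambda(J)^c$ for all intervals $J$. In the limit, the same bound holds conditionally on the limit $\sigma$ of $\sigma(\eta_X,G(X),t)$. So the limit of $\Delta$ almost surely avoids any countable set that is determined measurably by $\sigma$.

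\subsection{Drift}

\begin{lem}\label{lem:drift}
For a singular link, there is no sequence of jointly distributed $(\pi,G)$, $(\pi^*,G^*)$, $X$, $X'$, $t$ with all of the following properties:
\begin{enumerate}
\item the four quadruples formed from $(\pi,G)$ or $(\pi^*,G^*)$, from $X$ or $X'$, and from $t$ are typical;
\item $X'-X\to0$ in probability, or all the $T_a$ are affine;
\item $2^t(G^*(X)-G(X))\to0$ in probability;
\item $\Delta=2^t(G^*(X')-G(X'))$ is spread.
\end{enumerate}
\end{lem}

\begin{proof}
Take a joint limit of $\Delta$, of the sceneries of $\eta_X$ at $G(X)$ and $G^*(X)$, and of the sceneries of $\eta_{X'}$ at $G(X')$ and $G^*(X')$. By (3), the first two sceneries agree. By (2), the dilation factors \eqref{eq:kappa} tend to $1$. So the transport principle shows that all four equal one measure $\sigma$.

The last two sceneries differ, up to normalization, by translation through $\Delta$. Hence $\Delta$ lies in the closed group of translations that send $\sigma$ to a multiple of itself. By (4) this group is uncountable, so it is $\mathbb R$. Then $\sigma$ is quasi-invariant under all translations, and so it is absolutely continuous. This contradicts Lemma \ref{lem:scenery}.
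\end{proof}

\begin{lem}\label{lem:future}
In a singular link, $G$ is almost surely a function of $(X,Y)$.
\end{lem}

\begin{proof}
Take copies $(\pi,G)$ and $(\pi^*,G^*)$ that are conditionally independent given $(X,Y)$. If the lemma fails, then $G\ne G^*$ with positive probability. So for some $q\ge1$ and $\rho>0$, we may condition on the event that $G^*-G$ has a zero of order $q$ at $X$, with $q$th derivative at least $\rho$ in absolute value.

Choose $n$ independently and uniformly from $[M,2M]$, where $M\to\infty$. Let $X'$ have the same first $n$ blocks as $X$, followed by fresh random blocks. Put $t=\lceil q\ell(b_1\cdots b_n)\rceil$. Replacing $X$ by $X'$ does not change its joint law with $(\pi,G,n)$ or with $(\pi^*,G^*,n)$ before conditioning. Given $X$, the map $n\mapsto t$ is boundedly many-to-one, and $t\le N:=CM$. So property (1) of Lemma \ref{lem:drift} holds. Properties (2) and (3) are clear.

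By Taylor's theorem, $\Delta$ is bounded. By the sublevel estimate, $\Delta\in J$ confines $X'$ to $O(1)$ subintervals of $C_{b_1\cdots b_n}$ of relative length $O(\lambda(J)^{1/q})$. By Lemma \ref{lem:diffuse}, $\Delta$ is spread. This contradicts Lemma \ref{lem:drift}.
\end{proof}

\subsection{Consequences for singular links}

If $S$ is linearizable, the \emph{slope} of a word $u$ is the absolute value of the slope of $\psi_SS_u\psi_S^{-1}$.

\begin{lem}\label{lem:three}
Consider a singular link.
\begin{enumerate}
\item If $S$ and $T$ are linearizable, the law of $\theta$ is not absolutely continuous.
\item If $S$ is linearizable, $T$ is not, and every block has slope $\alpha$, then $\#\cB\le\alpha^{-(1-\epsilon_T)}$.
\item If $T$ is separated, then $H(\cD_NY\mid X)=o(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $G_n$ by $\psi_TG_n$, we may assume $T$ is affine, so that $G=\theta\psi_S+\zeta$. If $\theta$ has a density, then $H(\cD_N\theta)=N-o(N)$. By Lemma \ref{lem:info}, also $H(\cD_N\theta\mid X,\cD_{2N}Y)=N-o(N)$. So for $t$ uniform on $\{1,\dots,N\}$, the entropy of $\cD_{t+2}\theta$ given $(X,t,\cD_{2N}Y,\cD_t\theta)$ tends to $2$.

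Take $(\pi,G)$ and $(\pi^*,G^*)$ conditionally independent given these data. Then $2^t|\theta^*-\theta|\in[1/2,1]$ with probability bounded below. Condition on this, and let $X'$ be an independent copy of $X$. We have
\[
\Delta=2^t(\theta^*-\theta)\big(\psi_S(X')-\psi_S(X)\big)+2^t\big(G^*(X)-G(X)\big),
\]
and the last term is at most $2^{-N}$ in absolute value. This contradicts Lemma \ref{lem:drift}.

(2) Let $W_n=v_{-n+1}\cdots v_0$. The $n$ corresponding blocks are independent of $G_{-n}$. Given $W_n$, $G_{-n}$, and $\lceil\ell(G)\rceil$, there are only $O(2^{\ell(G)})$ possibilities for them, by (L1) and a comparison of lengths. So $H(W_n)\ge n\log\#\cB-O(1)$.

Since $\Psi_B=\psi_S$, equation \eqref{eq:normalform} shows that $G$ determines $\cL_W$. By \eqref{eq:pastfuture} and Lemma \ref{lem:future},
\[
H(W_n\mid\cL_W)\ge n\log\#\cB-o(n).
\]
But $W_n\in\mathcal V(\cL_W)$. By Lemma \ref{lem:uni}, Gibbs' inequality, and \eqref{eq:levels},
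\[
H(W_n\mid\cL_W)\le(1-\epsilon_T)\EE\,\ell(W_n)+O(1)=(1-\epsilon_T)\,n\log(1/\alpha)+O(1).
\]

(3) Write $\mathbf b=(b_j)_{j\in\mathbb Z}$. By \eqref{eq:normalform} and separation, $B$ and $G$ determine $W$. So $W$ is a function of $(\mathbf b,Y)$. Let $V_i$ be the word $v_{im+1}\cdots v_{(i+1)m}$. Then $V_{-1}$ is determined by its length, $\mathbf b$, and $V_0,V_1,\dots$. Its expected length is $O(m)$, so the process $(V_i)$ has entropy rate $O(\log m)$ relative to $\mathbf b$. By \eqref{eq:resolve},
\[
H(\cD_NY\mid\mathbf b)\le CN(\log m)/m+o(N).
\]
Let $m\to\infty$. As $(X,\pi)$ determines $\mathbf b$, Lemma \ref{lem:info} finishes the proof.
\end{proof}

The last lemma of this section makes no assumption on $T$.

\begin{lem}\label{lem:atom}
Suppose $\cB=\{p_0,p_1\}$ satisfies \eqref{eq:uni} for $S$, and that there is a singular link. Then $T$ is not linearizable, and the multiplier of some non-empty concatenation of blocks is a multiplier of $T$.
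\end{lem}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:uni}, if two finite or left-infinite concatenations $u,u^*$ differ in one of their last $j$ blocks, then
\begin{equation}\label{eq:apart}
|\cL_u-\cL_{u^*}|\ge2^{-Cj}\quad\text{on }[0,1].
\end{equation}
By \eqref{eq:pastfuture} and Lemma \ref{lem:future}, $H(b_{-n+1},\dots,b_0\mid G)=n-o(n)$. So the conditional law of $B$ given $G$ almost surely has no atoms. If $T$ were linearizable, $G$ would determine $\cL_B=\cL(\psi_TG)$, and hence $B$. This proves the first assertion.

For the second, it suffices to show that the law of $G$ has an atom $g$. Indeed, Poincar\'e recurrence and (L1) then give $gS_u=T_vg$ for some non-empty concatenation $u$. Differentiating at the fixed point of $S_u$ shows that $u$ and $v$ have the same multiplier.

\emph{Step 1: $H(\cD_NY\mid X)=o(N)$.} Take $\pi,\pi^*$ conditionally independent given $G$, and take $X,X',t$ independently with their standard laws. Almost surely $B\ne B^*$. Condition on their differing in the last $j$ blocks.

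Apply the transport principle with $\pi$ and with $\pi^*$. It shows that any limit $\sigma$ of $\sigma(\eta_X,Y,t)$ is proportional to its dilation by $\kappa^*/\kappa$. By \eqref{eq:kappa},
\[
\ln(\kappa^*/\kappa)=\int_X^{X'}(\cL_B-\cL_{B^*}),
\]
which is spread by \eqref{eq:apart}. As in Lemma \ref{lem:drift}, $\sigma$ is proportional to all of its positive dilations, and so is absolutely continuous away from $0$. By Lemma \ref{lem:scenery}, it is the point mass at $0$. Letting $j\to\infty$ removes the conditioning.

Since $Y$ is diffuse given $G$, it is rarely relatively close to an endpoint of $\cD_{t+1}Y$. Hence $\eta_X(\cD_{t+1}Y)/\eta_X(\cD_tY)\to1$ in probability. The chain rule gives the claim.

\emph{Step 2: few possibilities for $Y_k$.} Fix a large $K$ and a small $\epsilon$. Let $V_i=v_{im+1}\cdots v_{(i+1)m}$. Given $\cD_{Cm}Y$ and $\lceil\ell(G)\rceil$, there are $O(m+2^{\ell(G)})$ possibilities for $V_0$. So Step 1 gives $H(V_0\mid X)=o(m)$. Thus the stationary sequence $F_i=-\log\PP(V_i\mid X_{im})$ has mean $o(m)$.

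Choose an integer $D=D(K)$ so that, almost surely for large $k=jm$, the word $V_j\cdots V_{Dj}$ has level at least $(K+1)k$. This word is a prefix of $Y_k$. Given $X_k$, at most $2^{\epsilon k}$ sequences $V_j,\dots,V_{Dj}$ satisfy $F_j+\dots+F_{Dj}\le\epsilon k$. If $m$ is large, the ergodic theorem shows that this inequality holds for all large $j$, with probability as close to $1$ as we like.

Let $E_k(X_k)$ be the union of the images of the corresponding cylinders under the maps $T_w^{\pm1}$ with $\ell(w)\le2\epsilon k$. It is a union of $O(2^{3\epsilon k})$ intervals of length at most $2^{-Kk}$. Using \eqref{eq:levels} and conditioning on $G$, we obtain a number $k_0$ and a set $\cG_0$ of maps, of positive probability and bounded level, with the following property.

Let $g\in\cG_0$, and let $k\ge k_0$ be a multiple of $m$. Let $u$ consist of $k$ random blocks, and let $z$ be an independent copy of $X$. With probability at least $0.99$,
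\begin{equation}\label{eq:few}
T_v^{-1}gS_u(z)\in E_k(z)\ \text{ for all prefixes $v$ of $gS_u(z)$ with }|\ell(v)-\ell(u)|\le2\sqrt k.
\end{equation}

\emph{Step 3: two nearby maps remember the past.} Suppose $G$ has no atom. Then there are $g,g^*\in\cG_0$ for which $f=g^*-g$ has $\max_{[0,1]}|f|=2^{-n}$ with $n$ arbitrarily large. Let $k\asymp n$ be the largest multiple of $m$ such that any $k$ blocks have level at most $n/2$. The constants in the exponents below do not depend on $K$, $\epsilon$, or $m$.

The function $f$ is uniformly bounded on a fixed complex neighborhood of $[0,1]$. By Jensen's formula and Harnack's inequality, $f(x)=e^{\varphi(x)}\prod_i(x-\xi_i)$, with $O(n)$ bounded zeros $\xi_i$ and with $|\operatorname{Re}\varphi|,|\varphi'|=O(n)$ on $[0,1]$. The point $S_u(z)$ is diffuse, so $\EE\,|\log|f(S_uz)||=O(n)$. Thus $|f(S_uz)|\ge2^{-Cn}$ with probability at least $0.99$. With probability $1-o(1)$, all the $\xi_i$ are at distance at least $n^{-C}$ from $C_u$. In that case $f/g'$ is constant on $C_u$ up to a factor $1+O(2^{-ck})$.

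By Lemma \ref{lem:gaps}, with probability $1-o(1)$ some $C_v$ with $\ell(u)-2\sqrt k\le\ell(v)\le\ell(u)$ contains both $g(C_u)$ and $g^*(C_u)$. Put $h=T_v^{-1}gS_u$ and $h^*=T_v^{-1}g^*S_u$, so that $|h^*-h|=O(2^{-n/2})$. The mean value theorem for $T_v$ gives, for $x\in[0,1]$,
\begin{equation}\label{eq:remember}
S_u'(x)=\frac{f(S_ux)}{g'(S_ux)}\cdot\frac{h'(x)}{h^*(x)-h(x)}\,\big(1+O(2^{-ck})\big).
\end{equation}

Let $z_1=z$, and let $z_2$ be an independent copy. Let $\tilde z_i$ share its first $k$ blocks with $z_i$ and be independent afterwards. With probability $1-o(1)$, we have $2^{-Ck}\le|z_i-\tilde z_i|\le2^{-ck}$ and $|z_1-z_2|\ge1/k$. The difference quotient of $h$ at $z_i,\tilde z_i$ gives $h'(z_i)$ up to a factor $1+O(2^{-ck})$.

So, for large $K$, \eqref{eq:remember} recovers
\[
\int_{z_1}^{z_2}\cL_u=\ln\frac{S_u'(z_2)}{S_u'(z_1)}
\]
to within $O(2^{-ck})$ from the six numbers $h(z_i)$, $h(\tilde z_i)$, $h^*(z_i)$, known to within $2^{-Kk}$. Apply \eqref{eq:few} to each of the six. With probability at least $1/2$, the integral lies in one of $O(2^{18\epsilon k})$ intervals of length $O(2^{-ck})$ that depend only on the four points.

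However, $u$ is independent of these points. By \eqref{eq:apart}, any one such interval determines the last $\lfloor c'k\rfloor$ blocks of $u$, and so has probability $O(2^{-c'k})$. Taking $18\epsilon<c'$ gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Choosing the blocks}\label{sec:blocks}

Let $\cB$ be a block set for $S$. We say that $T$ \emph{ignores} $\cB$ in each of the following cases.
\begin{enumerate}
\item[(A)] $T$ is separated and not commensurable with $S$.
\item[(B)] $\cB=\{p_0,p_1\}$ satisfies \eqref{eq:uni}, and either $T$ is linearizable or no non-empty concatenation of blocks shares a multiplier with $T$.
\item[(C)] $S$ is linearizable, $T$ is not, all blocks have slope $\alpha$, and $\#\cB>\alpha^{-(1-\epsilon_T)}$.
\item[(D)] $S$ and $T$ satisfy condition (b), and all blocks have the same slope $\alpha$.
\end{enumerate}
We claim that each member $S$ of a family as in Theorem \ref{thm:main} has a block set which all the other members ignore.

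Suppose $S$ is not linearizable. For each of the finitely many $T$ that require (d), choose an $S$-word occurring in no word that shares a multiplier with $T$. Prepend all of these words to both words given by Lemma \ref{lem:uni}, which we may take of length at least $2$. This preserves \eqref{eq:uni}. Every other member now falls under (A) or (B).

Suppose $S$ is linearizable. Only finitely many members are neither linearizable nor separated, since any two of them require (d). Let $\epsilon\in(0,1)$ be smaller than all of their numbers $\epsilon_T$. The slopes $\alpha_a$ of the digits sum to $1$, so $\sum\alpha_a^{1-\epsilon}>1$ over some finite set of digits. Words of length $k$ in these digits have only polynomially many different slopes. So for large $k$, some slope $\alpha$ is shared by at least $3\alpha^{-(1-\epsilon)}$ of them. Remove one of these words and call the rest $\cB$. By Lemma \ref{lem:examples}(1), every other member falls under (A), (C), or (D).

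\subsection{Inserting one stretch}

In this subsection, $o(\cdot)$ refers to convergence in probability as $k\to\infty$.

\begin{prop}\label{prop:stretch}
Given $S$ and $\cB$, there is $c_0>0$ with the following property. Let $0<\delta\le1$, let $\mathcal T$ be a finite set of digital systems, and let $x$ be uniform on $[0,1]$. There are random points $x_k=x+o(1)$, with absolutely continuous laws, such that:
\begin{enumerate}
\item for some $n\ge k$, the first $n$ digits of the $S$-expansion of $x_k$ are followed by at least $c_0\delta n$ blocks;
\item for each $T\in\mathcal T$ and each $T$-word $w$,
\[
\sup_{t\ge1}\frac{|Z_w(x_k,t)-Z_w(x,t)|}t\le K_T\delta+o(1),
\]
and the term $K_T\delta$ may be omitted if $T$ ignores $\cB$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: definition of $x_k$.} Suppose $T\in\mathcal T$ falls under (A). Let $u$ be the $S$-prefix of $x$ whose length is chosen uniformly from $[M,2M]$. Since no state is frequent, each state has probability tending to $0$ as $M\to\infty$. So we can choose $k\le M_1<\dots<M_k$ such that, for every such $T$, no state has probability above $1/k$ for two different $M_i$. Now choose $M$ uniformly among the $M_i$. Using \eqref{eq:tight} as well, we have
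\begin{equation}\label{eq:noatoms}
\max_h\PP(g_u=h)\le2/k,\qquad\limsup_{k\to\infty}\PP(\ell(g_u)>R)\le C2^{-cR}.
\end{equation}

Let $L\ge2kM_k$ be an integer, to be taken larger in Step 4, and let $s$ consist of the next $L$ digits of $x$. Let $N=\lceil2c_0\delta L\rceil$, with $c_0$ so small that $N$ blocks have level at most $\delta\chi_SL+O(1)$. Take independent random blocks $b_1,b_2,\dots$ and an independent uniform point $y$, and put
\[
x_k=S_{usb_1\cdots b_N}(y).
\]
These points are diffuse by Lemma \ref{lem:diffuse}, and only (2) needs proof. Put $\tau=\ell(us)$ and $\tau'=\ell(usb_1\cdots b_N)$. Then $\tau=(\chi_S+o(1))L$ and $\tau'\le(1+\delta+o(1))\tau$.

\emph{Step 2: levels outside $[\tau,\tau']$.} With probability tending to $1$, the conclusion of Lemma \ref{lem:gaps} holds for $x_k$, in both $S$ and $T$, with $m=\sqrt L$ and all integers $t\le L^2$. As $|x_k-x|\le2^{-\tau}$, the two points then have the same $T$-prefixes up to level $\tau-O(\sqrt L)$.

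On the same event, the shortest $T$-prefix $v$ of $x_k$ with $C_v\subset C_{usb_1\cdots b_N}$ has level $\tau'+O(\sqrt L)$. Given the two words, $T_v^{-1}x_k$ has bounded density. By \eqref{eq:shift}, $Z_w(x_k,t)-Z_w(x_k,\tau')=o(t)$ uniformly for $t\ge\tau'$.

Together with \eqref{eq:lip}, this proves the first bound in (2). It remains to show that, if $T$ ignores $\cB$,
\begin{equation}\label{eq:goal}
\sup_{\tau\le t\le\tau'}|Z_w(x_k,t)-Z_w(x_k,\tau)|=o(N).
\end{equation}
In case (A) we first change the law of $(u,s)$. We condition on $\ell(g_u)\le R_0$, and we let $s$ be the first $L$ digits of an independent uniform point. Since $\lambda(C_{us})\asymp\lambda(C_u)\lambda(C_s)$, it suffices by \eqref{eq:noatoms} to prove \eqref{eq:goal} for this law and each large $R_0$.

\emph{Step 3: passing to a link.} Let $G_n$ be the state of $usb_1\cdots b_n$, and define $v_n$ by (L1). View the sequence $(b_j,v_j,G_j)$ from an independent time $n$, uniform on $\{1,\dots,N\}$. Since $N\asymp L$, \eqref{eq:tight} gives $\limsup_k\PP(\ell(G_n)>R)\le C2^{-cR}$. Also $\ell(v_n)\le\ell(G_{n-1})+O(1)$. So the laws are tight, and every limit is a link. We may pass to a convergent subsequence.

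The levels $\ell(usb_1\cdots b_n)$ cross $[\tau,\tau']$ in bounded steps. The function $Z_w(\cdot,m)$ has finitely many discontinuities, and $Y$ has no atoms. So by \eqref{eq:lip}--\eqref{eq:average}, the expectation of the left side of \eqref{eq:goal}, divided by $N$, has upper limit at most
\[
\frac Cm\,\EE\min\big(m,\ |Z_w(Y,m)|+\ell(G)+1\big)
\]
for every $m$. Thus \eqref{eq:goal} follows if $Z_w(Y,m)/m\to0$ almost surely.

Suppose this fails with positive probability. By \eqref{eq:shift}, failure is a shift-invariant event. So it agrees almost surely with an event depending only on the terms of index at most $0$. Conditioning on it gives another link, which is singular because failure has Lebesgue measure zero. Lemmas \ref{lem:atom} and \ref{lem:three}(2) rule this out in cases (B) and (C).

In case (D), we have $\theta=(\psi_TG)'(X)/\psi_S'(X)$. Let $\hat x$ be the point with expansion $usb_1b_2\dots$. Before passing to the limit, the logarithm of the absolute value of this expression is congruent modulo $\log\beta_T$ to
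\[
\log(\text{slope of }us)+n\log\alpha+\log\big(\psi_T'(\hat x)/\psi_S'(\hat x)\big).
\]
If $\log\beta_S/\log\beta_T$ is irrational, the term $n\log\alpha$ makes the limit uniform modulo $\log\beta_T$. Otherwise both ratios are powers of one number $\beta$. Modulo $\log\beta$, the limit is then $\log(\psi_T'(x)/\psi_S'(x))$, a non-constant analytic function of a uniform point. Either way $\theta$ has a density, and it still does after conditioning. This contradicts Lemma \ref{lem:three}(1).

\emph{Step 4: case (A).} Let $G^*$ be an independent copy of $G$. Apply Lemma \ref{lem:three}(3) to the conditioned link, and condition further on $\ell(G)<R$ for some large $R$. The entropy of $\cD_jY$ given $X$ is still sublinear in $j$. By Jensen's inequality, two independent samples from a distribution of entropy $H$ agree with probability at least $2^{-H}$. Hence, in the original link,
\begin{equation}\label{eq:collide}
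P_j:=\PP\big(\ell(G),\ell(G^*)<R,\ |G(X)-G^*(X)|<2^{-j}\big)
\end{equation}
satisfies $(\log P_j)/j\to0$. We will show that in fact $P_j=O(2^{-cj})$.

Let $u^*$ be an independent copy of $u$, and let $G_n^*$ be the state of $u^*sb_1\cdots b_n$. Given $s$, $n$, and $b_1,\dots,b_n$, the maps $G_n,G_n^*$ are independent and identically distributed. Both are independent of $X_n$. Apply Cauchy--Schwarz to each dyadic interval of length $2^{-j}$, and note that the event in \eqref{eq:collide} is open. This gives
\[
P_j\le3\liminf_{k\to\infty}\PP\big(\ell(G_n),\ell(G_n^*)<R,\ |G_n(X_n)-G_n^*(X_n)|<2^{-j}\big).
\]

Let $z$ have expansion $sb_1b_2\dots$. These points are diffuse, uniformly in $L$. The event on the right implies the event $\cC(t,2^{-j})$ of Lemma \ref{lem:repel} for $g_u,g_{u^*}$, with $t=\lfloor\ell(sb_1\cdots b_n)\rfloor$ and with $R+R_0+C$ in place of $R$. With probability tending to $1$ we have $t\in[cL,CL]$, and each $t$ comes from $O(1)$ values of $n$.

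Fix a tolerance $\delta'$ in that lemma. By \eqref{eq:noatoms} and bounded degree, the probability that $g_u,g_{u^*}$ are related tends to $0$. The law of $u$ was chosen before $L$. So we may require $L$ to be so large that $t_0(g_u,g_{u^*},\delta')\le cL$ outside probability $1/k$, whenever the level bound and $1/\delta'$ are integers at most $k$. Averaging over $n$ gives $P_j\le C(2^{-cj}+\delta')$, with $C$ independent of $\delta'$. Letting $\delta'\to0$ gives the contradiction.
\end{proof}

\subsection{Constructing the reduction}\label{sec:construct}

Let $(T_i)$ be digital systems indexed by a non-empty subset of $\omega$, with block sets $\cB_i$. Let $f_i:\omega^\omega\to\omega^\omega$ be continuous, and fix $z\in\omega^\omega$. List the pairs $(n,i)$ with $i\le n$ lexicographically as $(n_k,i_k)_{k\ge1}$, and put
\[
\delta_k=\frac1{1+f_{i_k}(z)(n_k)}.
\]
List the functions $Z_w$ of all the systems as $Z^1,Z^2,\dots$. If $Z^e$ belongs to $T$, put $\delta_{k,e}=0$ when $T$ ignores $\cB_{i_k}$, and $\delta_{k,e}=K_T\delta_k$ otherwise.

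Given $J$, we construct nested closed intervals $J_k\subset J$ of length at most $2^{-k}$, sets $F_k$ of positive measure in the interior of $J_k$, and increasing integers $t_k$. They will satisfy the following for all $e\le k$.
\begin{enumerate}
\item[(i)] $J_k$ avoids the set $\partial_{t_k}$ of the system to which $Z^e$ belongs.
\item[(ii)] $|Z^e(x,t)|\le t/k$ for $x\in F_k$ and $t\ge t_k$.
\item[(iii)] $|Z^e(x,t)|\le(2/k+\delta_{k,e})t$ for $x\in F_{k+1}$ and $t\ge t_k$.
\item[(iv)] $J_{k+1}$ lies in a $T_{i_k}$-cylinder whose word consists of some $n\ge k$ digits followed by at least $c_0\delta_kn$ blocks. Here $c_0$ depends only on $i_k$.
\end{enumerate}

Inside any set of positive measure we can arrange (i) and (ii), with $J_k$ as short as we wish. We first take $t_k$ large, using that $Z^e(x,t)=o(t)$ almost everywhere. We then pass to a small interval around a density point outside the finite sets $\partial_{t_k}$. This starts the construction.

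Given $F_k$, apply Proposition \ref{prop:stretch} to $T_{i_k}$, $\cB_{i_k}$, $\delta_k$, and the systems of $Z^1,\dots,Z^k$. Far along the resulting sequence, there is positive probability that the uniform point lies in $F_k$, while its perturbation lies in the interior of $J_k$ and obeys the bound in (iii). The perturbation has an absolutely continuous law. So we obtain a set of positive measure satisfying (iii), interior to $J_k$ and to a single cylinder as in (iv). Choose $t_{k+1}$, $J_{k+1}$, and $F_{k+1}$ from this set as above.

Let $\phi(z)$ be the point of $\bigcap_kJ_k$. We make the choices at stage $k$ depend only on $\delta_1,\dots,\delta_k$, so $\phi$ is continuous.

\subsection{Verifying the reduction}

By (i), $\phi(z)$ is not a cylinder endpoint in any of the systems. For $t_k\le t\le t_{k+1}$ and $e\le k$, the value $Z^e(\phi(z),t)$ is the same as at the points of $F_{k+1}$. So (iii) gives
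\begin{equation}\label{eq:good}
\phi(z)\in\N_{T_j}\quad\text{if $\delta_k\to0$ along those $k$ for which $T_j$ does not ignore $\cB_{i_k}$.}
\end{equation}
If $f_i(z)(n)\not\to\infty$, then by (iv) the $T_i$-expansion of $\phi(z)$ has arbitrarily late stretches of blocks whose relative length is bounded below. One fixed word occurs in none of these stretches, so its frequency has no positive limit. Thus
\begin{equation}\label{eq:bad}
\phi(z)\notin\N_{T_i}\quad\text{if }f_i(z)(n)\not\to\infty.
\end{equation}

Every $\bP^0_3$ set $A_i\subset\omega^\omega$ has the form $\{z:f_i(z)(n)\to\infty\}$ for some continuous $f_i$ \cite[\S23.A]{Kechris}. Use these maps and the block sets of Section \ref{sec:blocks}. Then \eqref{eq:good} and \eqref{eq:bad} give $\phi^{-1}(\N_{T_i})=A_i$, which proves Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
All the sets lie in the stated classes. The pair $S,T$ is independent by (a), which gives the second assertion.

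By (a) and (b), the family consisting of $T$ and the bases that are not perfect powers is independent. By \cite{Maxfield}, these bases account for all the sets $\N_b$. Any $\bP^0_4$ subset of $\omega^\omega$ is the complement of a union of $\bP^0_3$ sets $A_b$ indexed by them. Assign $\omega^\omega$ to $T$ and $A_b$ to base $b$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

The condition is clearly necessary. For sufficiency, we check the hypotheses of Theorem \ref{thm:main}. A separated system and a conjugate of a base satisfy (a). Two conjugates of bases that fail (b) have the same normal numbers \cite{Maxfield}. The CF system and a separated system with finitely many digits satisfy (c), by Lemma \ref{lem:examples}.

It remains to show that commensurable separated systems $S,T$ with finitely many digits have the same normal numbers on an interval. Let $h=g_{u_0}$ be frequent. We will prove that $\N_S\cap C_{u_0}\subset\N_T$. By the first part of Lemma \ref{lem:recur}, the reverse inclusion then holds on a subinterval.

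First, only finitely many states $h\cdot u$ have level below any given bound. Otherwise, apply Lemma \ref{lem:repel} with $z$ uniform and $\delta$ small, and choose $M$ pairwise unrelated states $h\cdot u_i$ below that bound. If a prefix $s$ of $z$ satisfies $h\cdot u_is=h\cdot u_js=h$, then $\cC(\lfloor\ell(s)\rfloor,0)$ occurs for this pair. So the upper limit in Lemma \ref{lem:recur} is $O(\delta)$, a contradiction.

Now let $x\in\N_S\cap C_{u_0}$, fix a $T$-expansion of $x$, and let $\epsilon>0$. For a large integer $t$, let $u$ and $v$ be the first $S$- and $T$-prefixes of $x$ of level at least $t$. Both have level $t+O(1)$. Put $x_t=S_u^{-1}x$.

If $x_t\in[\epsilon,1-\epsilon]$, then $C_u\cap C_v$ has length at least $c\epsilon2^{-t}$. So it contains some $C_{us}$ with $|s|=O_\epsilon(1)$. Then $T_v^{-1}S_{us}=T_{v'}g_{us}$, where $v'$ and $g_{us}$ have level $O_\epsilon(1)$. By the preceding finiteness and analytic continuation, $T_v^{-1}S_u$ belongs to a finite set $\mathcal K_\epsilon$ of diffeomorphisms between subintervals of $[0,1]$.

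Fix a $T$-word $w$, and let $E=\partial_m\cup\{y:|Z_w(y,m)|>\epsilon m\}$. For large $m$, the set
\[
[0,\epsilon]\cup[1-\epsilon,1]\cup\bigcup_{K\in\mathcal K_\epsilon}K^{-1}(E)
\]
is a finite union of intervals of total length at most $3\epsilon$. As $x$ is $S$-normal, the $t$ for which $x_t$ lies in this set have upper density $O(\epsilon)$.

For all other large $t$ we have $T_v^{-1}x\notin E$. In particular, $x$ is not an endpoint of a $T$-cylinder. By \eqref{eq:lip}--\eqref{eq:average}, $\limsup_t|Z_w(x,t)|/t=O(\epsilon+1/m)$. Hence $x\in\N_T$.

For the last assertion we use a theorem of Gao and Shen \cite[Theorem 1.1]{GS}, applied to the potential $\log f'$. In our notation, it says that either the $\cL_W$ are pairwise distinct, or they all agree and $\log f'$ is analytically cohomologous to a constant. In the first case the system is separated. In the second it is linearizable and all digits have the same multiplier, so it is conjugate to base $b$.

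\section{Proof of Theorem \ref{thm:onesided}}

Let $A,A'\subset\omega^\omega$ be $\bP^0_3$ sets, represented as above by continuous maps $f,f'$. Run the construction of Section \ref{sec:construct} with arbitrary block sets, assigning $f$ to $T$ and $f'$ to every $S_i$. By (A), $T$ ignores the block set of each $S_i$. So \eqref{eq:good} and \eqref{eq:bad} show that $\phi(z)\in\N_T$ exactly when $z\in A$.

If $z\notin A'$, then $\phi(z)$ lies in no $\N_{S_i}$. If $z\in A\cap A'$, then $\delta_k\to0$, and $\phi(z)$ is normal in every system. Therefore
\[
\phi^{-1}\Big(\N_T\setminus\bigcup_i\N_{S_i}\Big)=A\setminus A'.
\]
The assertion about continued fractions follows from Lemma \ref{lem:examples}(2).

\begin{thebibliography}{99}

\bibitem{AJKM} D. Airey, S. Jackson, D. Kwietniak, and B. Mance, Borel complexity of sets of normal numbers via generic points in subshifts with specification, \emph{Trans. Amer. Math. Soc.} 373 (2020).

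\bibitem{BKT} B. B\'ar\'any, I. Kolossv\'ary, and S. Troscheit, On exponential separation of analytic self-conformal sets on the real line, arXiv:2509.07888.

\bibitem{BS} V. Becher and T. A. Slaman, On the normality of numbers to different bases, \emph{J. London Math. Soc.} 90 (2014).

\bibitem{BQ} Y. Benoist and J.-F. Quint, Mesures stationnaires et ferm\'es invariants des espaces homog\`enes, \emph{Ann. of Math.} 174 (2011).

\bibitem{DGW} Y. Dayan, A. Ganguly, and B. Weiss, Random walks on tori and normal numbers in self-similar sets, \emph{Amer. J. Math.} 146 (2024).

\bibitem{Dolgopyat} D. Dolgopyat, On decay of correlations in Anosov flows, \emph{Ann. of Math.} 147 (1998).

\bibitem{EM} A. Eskin and M. Mirzakhani, Invariant and stationary measures for the $SL(2,\mathbb R)$ action on moduli space, \emph{Publ. Math. IH\'ES} 127 (2018).

\bibitem{GS} R. Gao and W. Shen, Low complexity of optimizing measures over an expanding circle map, arXiv:2206.05467.

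\bibitem{HS} M. Hochman and P. Shmerkin, Equidistribution from fractal measures, \emph{Invent. Math.} 202 (2015).

\bibitem{JMV} S. Jackson, B. Mance, and J. Vandehey, On the Borel complexity of continued fraction normal, absolutely abnormal numbers, arXiv:2111.11522.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KL} H. Ki and T. Linton, Normal numbers and subsets of $\mathbb N$ with given densities, \emph{Fund. Math.} 144 (1994).

\bibitem{KN} C. Kraaikamp and H. Nakada, On a problem of Schweiger concerning normal numbers, \emph{J. Number Theory} 86 (2001).

\bibitem{Manai} C. Manai, On normality preserving operations, arXiv:2609.24665.

\bibitem{Maxfield} J. E. Maxfield, Normal $k$-tuples, \emph{Pacific J. Math.} 3 (1953).

\bibitem{Renyi} A. R\'enyi, Representations for real numbers and their ergodic properties, \emph{Acta Math. Acad. Sci. Hungar.} 8 (1957).

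\bibitem{Schmidt} W. M. Schmidt, On normal numbers, \emph{Pacific J. Math.} 10 (1960).

\bibitem{Schweiger} F. Schweiger, Normalit\"at bez\"uglich zahlentheoretischer Transformationen, \emph{J. Number Theory} 1 (1969).

\bibitem{SW} D. Simmons and B. Weiss, Random walks on homogeneous spaces and Diophantine approximation on fractals, \emph{Invent. Math.} 216 (2019).

\end{thebibliography}

\end{document}
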